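\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}
\title{On Exact Summations and the Thermodynamic Limit in Long-Range Interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The potential $|x|^{-s}$, $0\le s<d$, is summed over $M$ shells of periodic images in dimension $d$. An exact formula for the Fourier coefficients is used to compare the free energy of $N$ particles with the Ewald free energy. For $s>d-2$ the two agree in the thermodynamic limit, for every $M$ and at every temperature. For $s<d-2$ the truncated system collapses. For the three-dimensional Coulomb potential they agree at high temperature and differ by an extensive amount when the plasma parameter exceeds $33$, however many images are summed. Thus convergence of the forces does not guarantee correct thermodynamics.
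\end{abstract}

\section*{Introduction}

Curilef \cite{Cur}, following the idea of Lekner \cite{Lek}, summed the one-dimensional potentials $1/|z|$ and $\log|z|$ over symmetric images by means of polygamma functions. For a large number $M$ of images, the cutoff adds a constant to the potential and disappears from the force. He concluded that thermodynamic quantities converge as well.

The two-particle problem is now well understood. The Ewald potential \cite{Ewa} is available for all exponents and dimensions \cite{HSS,Lew}. For the Coulomb law, direct summation adds a shape-dependent quadratic term \cite{LPS}, and the correction for finite $M$ is known \cite{HH}. Related shifts occur in the energy of a fixed crystal \cite{BBS,LLS}.

These results do not decide the thermodynamics, because a small error per pair is summed over $N^2/2$ pairs and the particles can rearrange to exploit it. Brush, Sahlin and Teller \cite{BST} observed in 1966, with at most $500$ particles, that the case $M=0$ reproduces the Ewald results for the one-component plasma when the plasma parameter satisfies $\Gamma\le10$, and fails at stronger coupling. We know of no theorem on whether either behaviour survives as $N\to\infty$. We prove that both do, for every $M$, and we locate the exponent at which the method breaks down.

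Take $N$ particles in a periodic cube of side $L=N^{1/d}$, with the repulsive potential
\[
g(x)=|x|^{-s}/s\quad(s>0),\qquad g(x)=-\log|x|\quad(s=0).
\]
Each separation is reduced to the central cell and then summed over images:
\begin{equation}
V_M(x)=\sum_{n\in\Z^d,\ |n|_\infty\le M}g(x+Ln)-\mathrm{const},\qquad |x|_\infty\le L/2 .
\end{equation}
The case $M=0$ is the minimum image convention. For $s<d$ the constant is chosen so that $V_M$ has mean zero, which amounts to a neutralizing background.

Wave vectors are always written $k=2\pi m/L$ with $m\in\Z^d$, and $\hat V(k)=\int_{\rm cell}Ve^{-ik\cdot x}dx$. The Ewald potential $V_E$ has mean zero and coefficients $\hat g(k)$, the Fourier transform of $g$, which is a positive multiple of $|k|^{s-d}$. For $V=V_M$ or $V_E$ we set
\[
H=\sum_{i<j}V(x_i-x_j)+\frac N2(V-g)(0),\qquad Z=e^{-\beta F}=N^{-N}\!\int e^{-\beta H}dx_1\cdots dx_N .
\]
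The second term of $H$ is the energy of each particle with its own images. The error per particle is $\Delta f=(F_M-F_E)/N$.

\begin{theorem}
Let $0\le s<d$ and $\beta>0$. The following hold as $N\to\infty$, uniformly in $M\ge0$.
\begin{enumerate}
\item[(a)] If $s>d-2$, then $\Delta f=O(N^{-\kappa})$ for some $\kappa(d,s)>0$. Also $\Delta f\to0$ for $d=s=1$, when the constant in $V_M$ is chosen so that $V_M-V_E$ has mean zero.
\item[(b)] If $s<d-2$, then $\Delta f\le-c(2M+1)^{d-2-s}N^{1-s/d}$ with $c>0$.
\item[(c)] Let $d=3$, $s=1$. There is $\beta_0>0$ such that $\Delta f\to0$ for $\beta\le\beta_0$. For $\beta\ge20$,
\[
\limsup\Delta f\le-0.4914+(0.72+3\log\beta)/\beta<0 .
\]
\item[(d)] Let $d=2$, $s=0$. For $\beta\ge30$,
\[
\limsup\Delta f\le-0.2558+(0.7+2\log\beta)/\beta<0 .
\]
\end{enumerate}
\end{theorem}

In particular, for $d\le3$ symmetric replication is correct at all temperatures if and only if $s>d-2$.

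Below, $c$ and $C$ are positive constants independent of $N$ and $M$, and $L$ is large. We use the variational principle $F=\min_P(\E_PH+\beta^{-1}\Ent P)$, where $\Ent$ is the entropy relative to the uniform distribution. Put $\rho=\sum_j\delta_{x_j}$, $\rho_k=\sum_je^{-ik\cdot x_j}$ and
\[
\av U=\frac12\sum_{i,j}U(x_i-x_j)=\frac1{2N}\sum_k\hat U(k)|\rho_k|^2 .
\]
With $W=V_M-V_E$ we have $H_M=H_E+\av W$. Everything rests on the following summation.

\begin{lemma}\label{sum}
Let $K=2M+1$, $\ell=KL$ and $\Omega=[-\ell/2,\ell/2]^d$. For $k\ne0$,
\begin{gather}
|k|^2\hat V_M(k)=(s+2-d)\int_\Omega\frac{1-\cos k\cdot x}{|x|^{s+2}}\,dx+\frac\ell2\int_{\partial\Omega}\frac{1-\cos k\cdot x}{|x|^{s+2}}\,dS,\label{exact}\\
|\hat W(k)|\le CK^{d-2-s}L^{d-s}\prod_{a=1}^d(1+|m_a|)^{-2}.\label{prod}
\end{gather}
If $s\ge d-2$, then $\hat V_M(k)\ge c\,\hat g(k)$.
\end{lemma}

\begin{proof}
Up to a constant, $V_M$ is the periodization of $g1_\Omega$, so $\hat V_M(k)=\int_\Omega g\cos(k\cdot x)\,dx$. Apply Green's identity to $g$ and $u=1-\cos k\cdot x$. The terms $g\,\partial_nu$ cancel between opposite faces, and the origin contributes nothing because $s<d$. This gives (\ref{exact}).

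By scaling, $\hat V_M(k)/\hat g(k)$ depends only on $Km$, and $\hat W(k)=\ell^{d-s}\hat w_0(2\pi Km)$, where $w_0$ is $W$ for $L=1$, $M=0$. By Ewald's formula, $w_0$ is smooth on the closed cell and even in each coordinate. Two integrations by parts in each coordinate with $m_a\ne0$ give (\ref{prod}).

For $s>d-2$ the ratio $\hat V_M/\hat g$ is positive by (\ref{exact}), and by (\ref{prod}) it tends to $1$ as $|Km|\to\infty$. So it is bounded below.

For $s=d-2$ we have $\hat g=c_d/|k|^2$ with $c_d=|S^{d-1}|$, and only the faces contribute to (\ref{exact}):
\begin{equation}\label{coul}
\hat V_M=\hat g\,(1-\hat\sigma),\qquad \hat\sigma(k)=\sum_{a=1}^d(-1)^{m_a}\phi(Km^{(a)}).
\end{equation}
Here $m^{(a)}$ is $m$ with its $a$th entry deleted, and
\[
\phi(m')=\frac1{c_d}\int_{[-1/2,1/2]^{d-1}}\frac{\cos(2\pi m'\cdot y)}{(1/4+|y|^2)^{d/2}}\,dy .
\]
The probability measure $\sigma$ is the solid angle on $\partial\Omega$, folded onto the torus. We have $\phi(0)=1/d$ and $|\phi(m')|<1/d$ for $m'\ne0$. Integration by parts gives $|\phi(m')|\le C\prod_b(1+|m'_b|)^{-2}$. Hence there is $\theta=\theta(d)<1$ with
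\begin{equation}\label{tau}
|\hat\sigma(k)|\le\tau(k):=\sum_a|\phi(Km^{(a)})|\le\theta\qquad(k\ne0).\qedhere
\end{equation}
\end{proof}

We also need to control the density by the energy. Divide the cell into cubes $J$ of side $L/\lceil L\rceil$, and call a layer of such cubes a slab $S$. Let $n_J$ and $n_S$ be their particle numbers. For $\Lambda\ge1$ put
\[
Y=\sum_Jn_J^2,\qquad D_\Lambda=\frac1{2N}\sum_{0<|m|_\infty\le\Lambda L}\hat g(k)|\rho_k|^2 .
\]

\begin{lemma}\label{stab}
The bounds $Y\le C(H+CN)$ and $D_\Lambda\le C(H+C_\Lambda N)$ hold for $H=H_E$, and also for $H=H_M$ if $s\ge d-2$. Moreover,
\begin{equation}\label{tail}
\frac{L^{d-s}}N\sum_{|m|_\infty>\Lambda L}|\rho_k|^2\prod_a(1+|m_a|)^{-2}\le CL^{d-2-s}\,Y/\Lambda .
\end{equation}
\end{lemma}

\begin{proof}
Let $\varphi\ge0$ be a multiple of a narrow triangle function, with $\hat\varphi\ge0$ everywhere and $\hat\varphi\ge1$ on $[-2\pi,2\pi]$. For fixed $m^{(1)}$ and any real $b$, Poisson summation gives
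\[
\sum_{m_1}\hat\varphi(k_1-b)|\rho_k|^2\le CL\sum_Sn_S^2\le CNY .
\]
So any $\lfloor L\rfloor$ consecutive values of $m_1$ contribute at most $CNY$ to $\sum|\rho_k|^2$. Summing over such blocks, over $m^{(1)}$ and over the $d$ directions proves (\ref{tail}).

Next, suppose $q\ge0$ is integrable and $g-q$ is continuous with nonnegative transform. Splitting $V_E$ accordingly gives the classical bound
\begin{equation}\label{split}
H_E\ge\sum_{i<j}q(x_i-x_j)+\frac1{2N}\sum_{k\ne0}(\hat g-\hat q)|\rho_k|^2-\frac N2\Big[\int q+(g-q)(0)\Big],
\end{equation}
where $q$ is periodized in the first sum. Take Ewald's choice
\[
q(x)=\frac1{2\Gamma(1+s/2)}\int_T^\infty t^{s/2-1}e^{-t|x|^2}dt .
\]
With $T=1$ we get $cY\le H_E+CN$. With $T$ large, $\hat q\le\int q$ is small, and we get $(1-\epsilon)D_\Lambda\le H_E+C_{\Lambda,\epsilon}N$ for any $\epsilon>0$.

For $s\ge d-2$, Lemma \ref{sum} and (\ref{tail}) give $\av W\ge-(1-c)D_\Lambda-CY/\Lambda$. Choosing $\epsilon$ small and $\Lambda$ large yields $H_M\ge c'H_E-CN$ with $c'>0$.
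\end{proof}

\section{$1/|x|^s$ potential}

\subsection*{Agreement for $s>d-2$}

Here $\hat W/\hat g$ is small except at the longest wavelengths. We cancel those modes by relocating a few particles.

Let $(V,V')$ be $(V_E,V_M)$ in either order, with energies $H,H'$ and free energies $F,F'$. Put $\nu=N\log N$. The self-image terms are $O(\nu)$, so the uniform distribution gives $F\le C\nu$. For a suitable constant $A$, the event $H\le A\nu$ therefore has Gibbs probability at least $1/2$. Let $P$ be the Gibbs measure of $H$ conditioned on it. Then
\[
\E_PH+\beta^{-1}\Ent P\le F+\beta^{-1}\log2,
\]
and $Y,D_1\le C\nu$ on the support of $P$ by Lemma \ref{stab}.

Let $\mu=L^\gamma$ with $\gamma>0$ small. Call the modes $0<|m|_\infty\le\mu$ low, and let $U^<$ be the low part of a kernel $U$. On the support of $P$, (\ref{prod}) and (\ref{tail}) give
\[
|\av{W-W^<}|\le C\mu^{d-2-s}\nu .
\]
By Cauchy--Schwarz,
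\[
\sum_{\rm low}|\rho_k|\le C\big(N\nu\,\mu^{2d-s}L^{s-d}\big)^{1/2}\le p,
\]
where the integer $p$ can be taken below a power of $N$ smaller than one, because $s<d$ and $\gamma$ is small.

Put $a=1-p/N$. Sample a configuration from $P$, keep its first $N-p$ particles, and draw $p$ new ones independently with density
\[
\frac1N\Big(1-\frac ap\sum_{\rm low}\rho_ke^{ik\cdot x}\Big)\in[0,2/N].
\]
The result is a marginal of the joint law of all $N+p$ points, so its entropy is at most $\Ent P+p\log2$.

Since $P$ is exchangeable, we may regard the kept particles as a uniformly random subset. Given the original configuration, the kept--kept, kept--new and new--new pairs have mean energies
\[
\alpha\sum_{i<j}V'(x_i-x_j),\qquad-2a^2\av{V'^<},\qquad(1-1/p)\,a^2\av{V'^<},
\]
where $\alpha=\binom{N-p}2/\binom N2\le a^2$. As $\av{V'^<}\ge0$, the mean of $H'$ in the new state is at most
\[
\alpha\,\E_P\big[H'-\av{V'^<}\big]+C(1-\alpha)\nu .
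\]
Now $H'-\av{V'^<}=H-\av{V^<}\pm\av{W-W^<}$, where $\av{V^<}\ge0$ and $H\ge-CN$. Hence
\[
F'\le F+C_\beta\,(\mu^{d-2-s}+p/N)\,\nu .
\]
Using both orders of the pair proves (a) for $s<d$.

\subsection*{The $1/|z|$ chain}

Let $d=s=1$ and $z=x/L$, and let $\mathcal F(z)=(\log\Gamma)'(1+z)$ as in \cite{Cur}. Since $\sum_{n=1}^M(n+z)^{-1}=\mathcal F(M+z)-\mathcal F(z)$, we have, up to constants,
\[
LV_E=\frac1{|z|}-\mathcal F(z)-\mathcal F(-z),\qquad LW=\mathcal F(M+z)+\mathcal F(M-z).
\]
Thus $|\hat W(k)|\le Cm^{-2}$ and $|\av W|\le CN$, uniformly in $M$.

Ewald's splitting with $T=1$ shows that $H_E$ equals a constant plus
\[
H^*=\sum_{i<j}q(x_i-x_j)+\frac1{2N}\sum_{k\ne0}h(k)|\rho_k|^2\ge0,\qquad h(k)=\int_0^1e^{-k^2/4t}\,\frac{dt}t .
\]
The function $h$ is integrable, decreasing in $|k|$, and unbounded as $k\to0$. Place one particle uniformly in the middle half of each unit interval and symmetrize. In this state $\E|\rho_k|^2\le N$ for $k\notin2\pi\Z$, so the mean of $H^*$ and the entropy are both $O(N)$.

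It follows that, for $A=A(\beta)$ large, the set $H^*\le AN$ carries at least half of both partition functions. On this set $|\rho_k|^2\le2AN^2/h(k)=o(N^2)$ for each fixed $m\neq0$. Hence $\av W=o(N)$ uniformly there, which completes (a).

\subsection*{Collapse for $s<d-2$}

Let $Q=c\,\ell^{d-2-s}$ be the flux of $-\nabla g$ through $\partial\Omega$, which equals $-\int_\Omega\Delta g$. Take $m=(2j,0,\dots,0)$ and let $j\to\infty$. The volume term in (\ref{exact}) tends to $-Q$. The two faces normal to the first axis contribute zero, and the others tend to $(1-1/d)Q$. By scaling, there is one fixed $j$ such that
\[
\hat V_M(k)\le-cK^{d-2-s}L^{d-s}\qquad\text{for all }M .
\]
Take independent particles with density $(1+\cos k\cdot x)/N$. Their mean pair energy is $(N-1)\hat V_M(k)/4$, and their entropy is at most $N\log2$. The self-image term is $O(K^{d-2-s}N\log N)$ by (\ref{prod}). Since $F_E\ge-CN$, this proves (b).

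\section{Coulomb potential}

\subsection*{Low temperature}

We treat $s=d-2$ for $d=2$ and $d=3$ together. In (\ref{split}) take $q=g-g*\chi*\chi$, with $\chi$ uniform on the ball of unit volume. Then $q\ge0$ by Newton's theorem, and we obtain the bounds of Lieb--Narnhofer \cite{LN} and Sari--Merlini \cite{SM}:
\begin{equation}\label{LN}
F_E/N\ge-b_d,\qquad b_3=\tfrac9{10}(4\pi/3)^{1/3},\qquad b_2=\tfrac38+\tfrac14\log\pi .
\end{equation}

Let $L'$ be the largest \emph{even} integer not exceeding $L$. Put one particle at each site of $(L/L')\Z^d$, and displace it by an independent vector $u$, uniform in the ball $B_r$ with $r<1/2$. The remaining $O(L^{d-1})$ particles are distributed uniformly and contribute $o(N)$. After symmetrization the entropy is $N(1-\log|B_r|)+o(N)$.

Let $e_d$ be the Ewald energy per particle of $\Z^d$. Away from the origin $\Delta V_E=c_d/N$, so the mean value property gives
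\[
\E H_E/N=e_d+\tfrac12c_d\,\E u_1^2+o(1).
\]

To compute $\E\av W$, write $\E|\rho_k|^2=|\E\rho_k|^2+\Var\rho_k$ for the lattice particles. The variance is at most $CN\min(1,|k|^2)$, so by (\ref{prod}) it contributes $o(L^2)$. The mean vanishes unless $m\in L'\Z^d$. By (\ref{prod}), those $m$ with two nonzero entries contribute $O(N/L^2)$.

On the axes $m_a$ is even, and (\ref{coul}) gives $\hat W=-(1/d+O(L^{-2}))\hat g$. Let $t$ be the difference of two independent copies of $u_1$. Then
\[
\frac{\E\av W}N+o(1)=-\frac{c_d}2\,\E\sum_{j\ne0}\frac{\cos2\pi jt}{4\pi^2j^2}=-\frac{c_d}4\,\E\Big(\frac16-|t|+t^2\Big).
\]
The quadratic terms cancel, since $\E t^2=2\E u_1^2$. Together with (\ref{LN}),
\begin{equation}\label{low}
\limsup\Delta f\le e_d+b_d-\frac{c_d}{24}+\frac{c_d}4\E|t|+\frac{1-\log|B_r|}\beta .
\end{equation}
For $d=3$ we have $e_3=-1.41864\ldots$ \cite{CM}, $b_3=1.45079\ldots$, $c_3/24=\pi/6$ and $\E|t|=18r/35$. The choice $r=2/\beta$ gives the second part of (c).

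\subsection*{High temperature}

Now $d=3$, $g=1/|x|$ and $\beta\le1$. We drop the self-image terms, which are $O(L^2)$, so that $Z\ge1$ by Jensen's inequality. Constants do not depend on $\beta$, although $L$ is large depending on $\beta$.

The measure $\sigma$ in (\ref{coul}) is $\sigma_1+\sigma_2+\sigma_3$, where $\sigma_a$ lives on the plane $x^a=L/2$ and has surface density at most $2/(\pi L^2)$. Each particle thus carries three attracting sheets. We first show that these cannot overcrowd a slab. The argument uses the isotropic averaging idea developed by Thoma \cite{Tho}.

\begin{lemma}\label{slab}
There is an absolute constant $A$ such that, under the Gibbs measure of $H_M$, the set
\[
\mathcal G=\{H_M\le N,\ \ n_S\le AL^2/\beta\ \text{for every slab }S\}
\]
has probability tending to one.
\end{lemma}

\begin{proof}
Since $Z_M\ge1$, we have $\Pr(H_M>N)\le e^{-\beta N}$.

Let $q=e^{-|x|}/|x|$ and $\chi=q/4\pi$, both periodized. Then $V_M-\chi*V_M=q*(\delta-\sigma)$. Fix $t\in\mathbb R$ and put
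\[
w(x)=e^{-\operatorname{dist}(x^1,\,t+\frac L2\Z)/5},\qquad w_i=w(x_i),\qquad n_w=\sum_iw_i .
\]
We claim that every configuration satisfies
\begin{equation}\label{det}
\Sigma:=\sum_{i\ne j}w_i\,[q*(\delta-\sigma)](x_i-x_j)\ge c\,n_w^2/L^2-Cn_w-CY/L .
\end{equation}
The integral of $e^{-|x|}/|x|$ over the plane $x^1=z$ is $2\pi e^{-|z|}$. Accordingly define
\[
X=\frac{2\pi}{L^2}\sum_{i,j}\sqrt{w_iw_j}\sum_{n\in\Z}e^{-|x_i^1-x_j^1+nL|}\ge0 .
\]

Consider the repulsive part $\Sigma_0=\sum_{i\ne j}w_iq(x_i-x_j)$. Symmetrize, use $w_i+w_j\ge2\sqrt{w_iw_j}$, and bound $q$ below by $(e^{-|x|}-e^{-10|x|})/|x|$. This kernel is bounded and positive definite, and its plane integrals are at least $0.9\cdot2\pi e^{-|z|}$. Restoring the diagonal and discarding the modes with $m^{(1)}\ne0$ gives
\[
\Sigma_0\ge0.9X-Cn_w .
\]
Keeping only pairs in the same cube gives instead $\Sigma_0\ge c\sum_Jw_Jn_J^2-Cn_w$, where $w_J$ is the value of $w$ at the centre of $J$.

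For the $\sigma_1$ term, $w$ has period $L/2$, so $w_i\le\sqrt{w_iw_j}\,e^{|z|/10}$ for every $z\in x_i^1-x_j^1-L/2+L\Z$. The transform of $e^{-0.9|z|}$ is positive and at most $1/0.9$ times that of $e^{-|z|}$. The shift by $L/2$ only changes signs of Fourier coefficients. So this term is at most $2X/(0.9\pi)<0.71X$.

The $\sigma_2$ term is at most $C\sum_Jw_Jn_Jb_J$, where
\[
b_J=L^{-2}\sum_{S\perp e_2}e^{-\operatorname{dist}(J+Le_2/2,\,S)}n_S .
\]
By Cauchy--Schwarz, $\sum_Jw_Jb_J^2\le CL^{-3}\sum_Sn_S^2\le CY/L$. So this term is at most $\epsilon\sum_Jw_Jn_J^2+C_\epsilon Y/L$, and the same holds for $\sigma_3$.

Use the first lower bound on $0.9\Sigma_0$ and the second on $0.1\Sigma_0$. Since $0.81>0.71$ and $\sum_Jw_J\le CL^2$, we obtain (\ref{det}).

Now let $\Psi=e^{n_w/L}$. Move particle $i$ by a vector $\xi$ with law $\chi$, and let $\delta_iH$ be the change in $H_M$. A change of variables turns $\E[\Psi w_ie^{-\beta\delta_iH}]$ into the mean of $\Psi w_i$ after the move. The move multiplies $\Psi w_i$ by at most $e^{1+|\xi|/5}$, so this mean is at most $C\E[\Psi w_i]$. Using $e^y\ge y$ and summing over $i$ gives
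\[
\beta\,\E[\Psi\Sigma]\le C\,\E[\Psi n_w].
\]
By Lemma \ref{stab}, $\E[\Psi Y]\le CN\E\Psi+N^2e^{L^2-\beta N}\le C'N\E\Psi$. With $y=n_w/L^2$, (\ref{det}) therefore gives
\[
\E\big[e^{Ly}(cy^2-Cy/\beta-C)\big]\le0 .
\]
The polynomial is always at least $-C/\beta^2$, and it is at least $1$ for $y\ge A_0/\beta$, with $A_0$ absolute. Hence $\Pr(y\ge2A_0/\beta)\le C\beta^{-2}e^{-A_0L/\beta}$. When $t$ lies in $S$ we have $n_S\le Cn_w$. A union bound over the $3\lceil L\rceil$ slabs finishes the proof.
\end{proof}

Next we bound the response of the Ewald plasma to a continuous external potential $\psi$ such that
\begin{equation}\label{psi}
|\psi|\le C_0L^2,\qquad \sup_y\int_{|x-y|\le2}\frac{|\Delta\psi|(dx)}{|x-y|}\le C_0/\beta .
\end{equation}
Let $\lambda=C_1/L$, with $C_1$ so large that $V_E\ge-\lambda/2$ and $C_0L^2\le\lambda N$. Consider the grand canonical gas with activity $e^{\beta\lambda N+\beta\psi(x)}$ and pair weight $e^{-\Phi}$, where $\Phi=\beta(V_E+\lambda)$. Call its partition function $\Xi[\psi]$, and write $\rho(f)=\sum_jf(x_j)$.

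\begin{lemma}\label{var}
There are $\beta_0,c>0$, depending only on $C_0$, such that for $\beta\le\beta_0$ the mean particle number of this gas is at most $CN/\beta$, and every bounded real $f$ of mean zero satisfies
\[
\Var\rho(f)\le\frac1{\beta N}\sum_{k\ne0}\frac{|\hat f(k)|^2}{\theta\hat g(k)+c}.
\]
\end{lemma}

We use the coercivity identity for birth-and-death dynamics \cite{KL,BCDP}. Kondratiev, Kuna and Ohlerich \cite{KKO} exploited it when $B=1-e^{-\Phi}$ is positive definite; see also \cite{Gob,Wit}, and \cite{BL} for a bound on the structure factor in two dimensions. Here we only have an approximate positivity of $B$, and Step 3 supplies what is missing.

\begin{proof}
For a configuration $\omega$, let
\[
r(x)=r(x,\omega)=\exp\Big(\beta\lambda N+\beta\psi(x)-\sum_{y\in\omega}\Phi(x-y)\Big).
\]
This is bounded, and $r\le1$ if $|\omega|\ge4N$. By the definition of the measure,
\begin{equation}\label{gnz}
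\E\sum_{y\in\omega}h(y,\omega-y)=\E\int r(y)\,h(y,\omega)\,dy .
\end{equation}
The functional $\E_x[\,\cdot\,]=\E[r(x)\,\cdot\,]$ obeys the same identity with $r$ replaced by $r^x(y)=r(y,\omega+x)=r(y)(1-B(x-y))$. Put
\[
\nabla_yG=G(\omega+y)-G(\omega),\qquad\mathcal E_x(G)=\E_x\int r^x(y)(\nabla_yG)^2dy .
\]

\emph{Step 1: the coercivity identity.} Define
\[
\nabla^*u=\sum_{y\in\omega}u(y,\omega-y)-\int r(y)u(y,\omega)\,dy .
\]
By (\ref{gnz}), $\E[G\nabla^*u]=\E\int ru\nabla G$. Direct subtraction gives
\[
\nabla_x\nabla^*u=u(x)+\int B(x-y)r(y)u(y)\,dy+\nabla^{*x}(\nabla_xu),
\]
where $\nabla^{*x}$ is $\nabla^*$ formed with $r^x$. Let $u=\nabla G$, with $G$ bounded and zero for large $|\omega|$. Then $\nabla_xu(y)=\nabla_yu(x)$, and so
\begin{equation}\label{boch}
\E(\nabla^*u)^2=\frac1N\sum_k\hat B(k)\,\E|\widehat{ru}(k)|^2+\int\big(\E_xu(x)^2+\mathcal E_x(u(x))\big)\,dx .
\end{equation}

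\emph{Step 2: the coefficients of $B$.} The function $B\ge0$ is smooth, and $\Delta B=e^{-\Phi}(4\pi\beta/N-|\nabla\Phi|^2)$. On the cell, $|\nabla\Phi|\le C\beta|x|^{-2}$. Also $1-\Phi\le e^{-\Phi}\le1$ and $\int\Phi=\beta\lambda N$. Therefore
\[
|k|^2\hat B(k)=\int(1-\cos k\cdot x)\,\Delta B\,dx\ge4\pi\beta(1-2\beta\lambda)-C\beta^2|k| .
\]
As $\theta<1$, it follows for large $L$ that
\begin{equation}\label{Bhat}
\hat B(k)\ge\theta\beta\hat g(k)-C\beta^3\quad(k\ne0),\qquad\hat B(0)\ge0 .
\end{equation}

\emph{Step 3: a Hardy inequality.} We show that, for bounded $G$,
\begin{equation}\label{hardy}
\E_x[r(x)G^2]\le C\beta^{-1}\big(\E_xG^2+\mathcal E_x(G)\big).
\end{equation}
Let $\chi$ now be uniform on the ball of radius $2$, and let $q=g-g*\chi$. Then $q$ vanishes outside that ball, $0\le q\le g$, and $q\ge c$ for $|x|\le\sqrt3$. We have
\[
\Delta\log r=4\pi\beta\Big(\sum_{y\in\omega}\delta_y-|\omega|/N\Big)+\beta\Delta\psi,\qquad\chi*\log r-\log r=\frac1{4\pi}\,q*\Delta\log r .
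\]
Since $(\chi*\Phi)(0)\le C$, Jensen's inequality and (\ref{psi}) give, for $|\omega|\le4N$,
\begin{equation}\label{mean}
\int\chi(y'-y)\,r(y',\omega+y)\,dy'\ge c\,r(y,\omega)\exp\Big(\beta\sum_{z\in\omega}q(y-z)\Big).
\end{equation}
Put $w(y)=e^{-\operatorname{dist}(x,y)}$ and $I=\int wr^x$. Taking $y=x$ in (\ref{mean}) shows that $r(x)\le1+CI$ for every $\omega$.

Fix $R\ge1$, and call $y\in\omega$ deep if $r^x(y,\omega-y)>R$. Suppose a cube $J$ contains a deep point $y$. Then $|\omega+x-y|<4N$, and (\ref{mean}) applied to $\omega+x-y$ gives
\[
\int_{\operatorname{dist}(y',J)\le2}r^x(y')\,dy'\ge cRe^{c\beta n_J}\ge c'R\beta n_J .
\]
Summing over cubes gives $\sum_{y\text{ deep}}w(y)\le CI/(R\beta)$. We take $R=4C/\beta$, so that this is at most $I/4$.

In $\mathcal E_x(G)$, insert the factor $w(y)1_{r^x(y)>R}\le1$ and use $(\nabla_yG)^2\ge\frac12G(\omega)^2-G(\omega+y)^2$. By (\ref{gnz}) for $\E_x$,
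\begin{align*}
\mathcal E_x(G)&\ge\E_x\Big[G^2\Big(\frac12\int wr^x1_{r^x>R}-\sum_{y\text{ deep}}w(y)\Big)\Big]\\
&\ge\E_x\big[G^2(I/4-CR)\big].
\end{align*}
This proves (\ref{hardy}). With $G=1$ it gives $\E r(x)\le C/\beta$, hence $\E|\omega|\le CN/\beta$.

\emph{Step 4: conclusion.} By (\ref{hardy}), the last term of (\ref{boch}) is at least $2c\beta\,\E\int(ru)^2$. For small $\beta$ this absorbs the error in (\ref{Bhat}), so
\[
\E(\nabla^*u)^2\ge\frac\beta N\sum_{k\ne0}(\theta\hat g(k)+c)\,\E|\widehat{ru}(k)|^2 .
\]
Let $v$ be the bound claimed in the lemma. By Cauchy--Schwarz,
\[
\E[\rho(f)\nabla^*u]=\E\int fru\le\big(v\,\E(\nabla^*u)^2\big)^{1/2}.
\]
It remains to see that the functions $\nabla^*\nabla G$ are dense among the mean-zero functions in $L^2$.

Suppose $G_0\in L^2$ is orthogonal to all of them. Let $\eta(|\omega|)$ equal $1$ up to $j$ and decrease linearly to $0$ at $2j$. We may test with $G=\eta^2G_0$, because $\nabla^*\nabla$ is bounded on functions supported in $|\omega|\le2j$. Using (\ref{gnz}),
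\[
\E\int r\,(\nabla(\eta G_0))^2=\E\int r\,(\nabla\eta)^2G_0(\omega)G_0(\omega+y)\,dy=O(1/j).
\]
Letting $j\to\infty$ shows that $G_0$ is constant.
\end{proof}

\emph{Passing to fixed particle number.} For either potential, let $Z^{(n)}$ be the normalized partition function of $n$ particles in the same cell, and set
\[
\Xi=\sum_na_nZ^{(n)},\qquad a_n=\frac{N^n}{n!}e^{\beta\lambda(Nn-n(n-1)/2)} .
\]
Thus $\Xi_E=\Xi[0]$. With $j=n-N$ we have $a_n/a_N\le e^{-\beta\lambda j(j-1)/2}$.

For $n\le N$, Jensen's inequality gives $Z^{(n)}\le Z$. For $n>N$, Lemma \ref{stab} and scaling give $H\ge-Cn^2/N$. Use the $N$-particle marginal of the $n$-particle Gibbs measure as a trial state. Its entropy is no larger, and its mean energy is multiplied by $\binom N2/\binom n2\ge1-3j/n$. Hence $\log Z^{(n)}\le\log Z+C\beta(j+j^2/N)$. Summing over $n$,
\begin{equation}\label{ens}
a_NZ\le\Xi\le e^{O(L)}a_NZ .
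\end{equation}

\emph{Lower bound on $Z_M$.} Take $\psi=0$ in Lemma \ref{var}. By translation invariance $\E\rho_k=0$, so $\E|\rho_k|^2\le CN/\beta$ for $k\ne0$. By (\ref{prod}),
\[
\Big|\E\sum_{i<j}W(x_i-x_j)\Big|=\frac1{2N}\Big|\sum_{k\ne0}\hat W(k)\,\E\big(|\rho_k|^2-|\omega|\big)\Big|\le CL^2/\beta .
\]
Jensen's inequality gives $\log\Xi_M\ge\log\Xi_E-CL^2$. By (\ref{ens}), $\log Z_M\ge\log Z_E-O(L^2)$.

\emph{Upper bound on $Z_M$.} Let $U$ have mean zero and coefficients $\hat U=\tau\hat g$, with $\tau$ as in (\ref{tau}). Then $|\av W|\le\av U$. Also $\hat U\le CL^2\prod_a(1+|m_a|)^{-2}$, so $|U|\le C/L$. By Lemma \ref{slab},
\[
Z_M\le e^{O(L^2)}N^{-N}\int_{\mathcal G}e^{-\beta H_E+\beta\av U}.
\]
Fix $\Lambda$ and $\epsilon$, and let
\[
\mathcal A=\{k:\ 0<|m|_\infty\le\Lambda L,\ \tau(k)>\epsilon\}.
\]
The condition $\tau>\epsilon$ forces some $m^{(a)}$ to be bounded, so $|\mathcal A|=O(L)$. On $\mathcal G$, Lemma \ref{stab} shows that the modes outside $\mathcal A$ contribute at most $\zeta N$ to $\av U$, where $\zeta=C/\Lambda+\epsilon C_\Lambda$.

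Divide $\mathcal G$ into $e^{O(L\log N)}$ classes according to the integer parts of $\operatorname{Re}\rho_k$ and $\operatorname{Im}\rho_k$ for $k\in\mathcal A$. In each class choose one configuration $\rho'$, and put $\psi=U*\rho'$. Expanding the square, every $\rho$ in that class satisfies
\[
\av U_\rho=\rho(\psi)-\av U_{\rho'}+\av U_{\rho-\rho'}\le\rho(\psi)-\av U_{\rho'}+4\zeta N+C .
\]

The measure $\Delta U$ is the constant $4\pi/N$ plus a measure on the planes $x^a=0$. The latter has surface density at most $CL^{-2}\sum_{m'}|\phi(Km')|\le CL^{-2}$. As $\rho'\in\mathcal G$, every $t\psi$ with $0\le t\le1$ satisfies (\ref{psi}) with an absolute constant $C_0$.

The derivative of $\log\Xi[t\psi]$ vanishes at $t=0$ by translation invariance, and the second derivative is $\beta^2\Var\rho(\psi)$. Since $\hat\psi=\tau\hat g\rho'_k$ and $\tau\le\theta$, Lemma \ref{var} gives
\[
\log\frac{\Xi[\psi]}{\Xi[0]}\le\frac\beta{2N}\sum_{k\ne0}\frac{\tau^2}\theta\,\hat g\,|\rho'_k|^2\le\beta\av U_{\rho'} .
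\]
Keep only the term $n=N$ of $\Xi[\psi]$ and use (\ref{ens}). Each class then contributes at most $e^{4\beta\zeta N+O(L)}Z_E$. Hence
\[
\log Z_M\le\log Z_E+4\beta\zeta N+o(N).
\]
Taking $\Lambda$ large and then $\epsilon$ small makes $\zeta$ arbitrarily small. This completes the proof of (c).

\section{Logarithmic potential}

The logarithm shows all three behaviours as the dimension changes. On the line it falls under (a), so the sum of \cite{Cur} gives the correct free energy for every $M$. For $d\ge3$ it falls under (b).

In the plane it is the Coulomb potential, and (\ref{low}) applies. Kronecker's limit formula gives, with Dedekind's function $\eta$,
\[
e_2=-\tfrac12\log\big(2\pi\eta(i)^2\big)=-0.65526\ldots
\]
Also $b_2=0.66118\ldots$, $c_2/24=\pi/12$ and $\E|t|\le r/\sqrt2$. The choice $r=2/\beta$ proves (d).

\section{Discussion}

For $s>d-2$, which includes both long-range potentials of \cite{Cur}, the cutoff has no effect on the free energy per particle. Even $M=0$ suffices. The same is immediate for short-range potentials $s>d$, where $|\av W|\le CN^2L^{-s}=o(N)$.

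At the Coulomb exponent, formula (\ref{coul}) explains why more images do not help. Two opposite faces of a cube subtend the fraction $1/d$ of the solid angle, whatever the size of the cube. The stiffness of the even density waves along each axis is therefore reduced by about that fraction, down to microscopic wavelengths. Because our bounds are uniform in $M$, they also cover the limit $M\to\infty$ taken first. There the forces converge and, in three dimensions, $W=-2\pi|x|^2/3N+\mathrm{const}$ is the term of \cite{LPS,HH}.

Part (c) implies a phase transition. By concavity, $\beta F_M/N$ and $\beta F_E/N$ converge along subsequences for all $\beta$. The difference of the limits vanishes on $(0,\beta_0]$ and is negative at $\beta=20$, so at least one of them is not analytic in between. Since $\Gamma=(4\pi/3)^{1/3}\beta$, this happens below $\Gamma=33$, where simulations find the Ewald plasma to be a fluid.

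The low-temperature state of the truncated system is also ordered. The variational principle gives $\E_M\av W\le F_M-F_E\le-cN$. By the estimate for the modes outside $\mathcal A$, an extensive part of the Coulomb energy must then be carried by only $O(L)$ wave vectors next to the axes of the cell. This accounts for both regimes observed in \cite{BST}.

We have not computed $\beta_0$ or shown that the transition is unique. We have also not treated the Coulomb potential at high temperature in the plane, nor in dimensions $d\ge4$.

\begin{thebibliography}{88}
\bibitem{Cur} S. Curilef, {\em On exact summations in long-range interactions}, arXiv preprint (March 2004).
\bibitem{Lek} J. Lekner, Physica A {\bf 176} (1991) 485.
\bibitem{Ewa} P. P. Ewald, Ann. Phys. {\bf 64} (1921) 253.
\bibitem{HSS} D. P. Hardin, E. B. Saff and B. Simanek, arXiv:1403.7505.
\bibitem{Lew} M. Lewin, J. Math. Phys. {\bf 63} (2022) 061101; arXiv:2202.09240.
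\bibitem{LPS} S. W. de Leeuw, J. W. Perram and E. R. Smith, Proc. R. Soc. A {\bf 373} (1980) 27.
\bibitem{HH} Y. He and Z. Hu, arXiv:2606.24653.
\bibitem{BBS} D. Borwein, J. M. Borwein and A. Straub, arXiv:1310.1423.
\bibitem{LLS} M. Lewin, E. H. Lieb and R. Seiringer, arXiv:1905.09138.
\bibitem{BST} S. G. Brush, H. L. Sahlin and E. Teller, J. Chem. Phys. {\bf 45} (1966) 2102.
\bibitem{LN} E. H. Lieb and H. Narnhofer, J. Stat. Phys. {\bf 12} (1975) 291.
\bibitem{SM} R. R. Sari and D. Merlini, J. Stat. Phys. {\bf 14} (1976) 91.
\bibitem{CM} R. A. Coldwell-Horsfall and A. A. Maradudin, J. Math. Phys. {\bf 1} (1960) 395.
\bibitem{Tho} E. Thoma, arXiv:2210.05902 and arXiv:2501.02733.
\bibitem{KL} Yu. Kondratiev and E. Lytvynov, arXiv:math/0306252.
\bibitem{BCDP} A.-S. Boudou, P. Caputo, P. Dai Pra and G. Posta, arXiv:math/0505533.
\bibitem{KKO} Yu. Kondratiev, T. Kuna and N. Ohlerich, Electron. J. Probab. {\bf 18} (2013) no. 42.
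\bibitem{Gob} A. G\"obel, M. Jenssen, M. Michelen, M. Pappik, W. Perkins and L. Schiller, arXiv:2606.28009.
\bibitem{Wit} {\em Witten Laplacian method for Gibbs point processes: exponential decay of correlations}, arXiv:2612.28431.
\bibitem{BL} J. Boursier and T. Lebl\'e, arXiv:2611.17174.
\end{thebibliography}
\end{document}
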